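\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dfn}[1]{{\bf #1}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\im}{Im}

\title[L\"owner's theorem for eigenvalues]{The noncommutative L\"owner theorem for eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
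\subjclass[2020]{46L52, 47A63, 15A42, 47A56}

\begin{document}

\begin{abstract}
L\"owner's theorem and its noncommutative generalizations describe the functions which preserve the order of Hermitian matrices. Many functions of several matrices do not preserve the order, but still have increasing eigenvalues. We classify them. More generally, we show that any integer valued function of Hermitian matrices over an operator system which is monotone, unitarily invariant and additive on direct sums counts the eigenvalues of an essentially unique linear operator pencil with completely positive linear part. No regularity is assumed, and the domain need not be convex. Consequently, linear pencils are characterized by Weyl's monotonicity principle, and homogeneous means with increasing eigenvalues are given by eigenvalue problems of Lorentzian signature.
\end{abstract}
\maketitle

\section{Introduction}
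A function $f:(a,b)\to\R$ is \dfn{matrix monotone} if $X\le Y$ implies $f(X)\le f(Y)$ for Hermitian matrices of every size with spectrum in $(a,b)$. L\"owner found that this inequality forces analyticity.

\begin{theorem}[L\"owner \cite{Lo}]\label{lowner}
The matrix monotone functions on $(a,b)$ are exactly the real analytic functions which have an analytic continuation to the upper half plane with nonnegative imaginary part.
\end{theorem}

Write $\lambda_1(X)\le\lambda_2(X)\le\cdots$ for the eigenvalues of $X$. By Weyl's monotonicity principle, a matrix monotone function satisfies
\begin{equation}\label{eigmon}
X\le Y\ \Rightarrow\ \lambda_j(f(X))\le\lambda_j(f(Y))\quad\text{for all } j.
\end{equation}
Monotonicity of traces and determinants requires no more than \eqref{eigmon}. In one variable \eqref{eigmon} holds for every increasing function, so it seems to retain none of the rigidity in Theorem \ref{lowner}.

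In several variables the condition is more interesting. Consider
\begin{equation}\label{fid}
f(X_1,X_2)=\big(X_1^{1/2}X_2X_1^{1/2}\big)^{1/2},\qquad X_1,X_2>0.
\end{equation}
Its trace is the fidelity of quantum information theory, and its eigenvalues are those of the spectral geometric mean of Fiedler and Pt\'ak \cite{FP}. It is not matrix monotone, as one sees by letting $X_2$ tend to a matrix of rank one. It does satisfy \eqref{eigmon}, because it is monotone in $X_2$ and its spectrum is symmetric in the two variables. Which functions satisfy \eqref{eigmon}, and is there a single reason why they do?

We show that there is one: each level set of the eigenvalues is the singular set of a linear pencil to which Weyl's principle applies. In particular, the level sets are analytic. Thus the rigidity is still present, and it goes unseen in one variable only because the level sets are points. Our theorem uses nothing about $f(X)$ except the number of its eigenvalues above a given level, and we will state it for an abstract integer valued function. Theorem \ref{lowner} is a consequence, and is not used in the proof.

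\section{The noncommutative setting}
L\"owner's theorem was extended to commuting tuples by Agler, McCarthy and Young \cite{AMY}, and to noncommuting tuples by Pascoe and Tully-Doyle \cite{PTD1} and P\'alfia \cite{Pal}. Our starting point is Pascoe's theorem \cite{Pas}, which treats free functions on convex domains over arbitrary operator systems. Another proof, with realization formulas, is in \cite{PTD2}. All of these results assume an inequality between the matrices $f(X)$ and $f(Y)$ themselves. That condition is preserved under sums and averages of functions, whereas \eqref{eigmon} is not.

Let $R$ be a \dfn{real operator system}, meaning a real subspace of the self-adjoint part of a unital $C^*$-algebra with $1\in R$. Put $M_n(R)=M_n(\C)\otimes_\R R$, let $S_n(R)$ be its self-adjoint part, and let $\cS(R)=\bigcup_n S_n(R)$. Norm and order come from the $C^*$-algebra, and $X<Y$ means that $Y-X$ is positive and invertible. We identify a scalar matrix $c$ with $c\otimes 1$ and a number $t$ with $tI$. The \dfn{upper half plane} $\Pi(R)$ consists of the square matrices $Z$ over $R$ with $\im Z>0$. For $R=\R^d$, the elements of $\cS(R)$ are $d$-tuples of Hermitian matrices. For $R=S_k(\C)$, the Hermitian $k$ by $k$ matrices, they are Hermitian block matrices.

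A \dfn{domain} is a nonempty set $D\subseteq\cS(R)$ which is closed under direct sums and conjugation by scalar unitaries, and for which each $D_n=D\cap S_n(R)$ is open. A \dfn{counting function} is a map $N:D\to\Z$ such that
\begin{enumerate}
\item $N(X\oplus Y)=N(X)+N(Y)$ for $X,Y\in D$,
\item $N(U^*XU)=N(X)$ for scalar unitaries $U$.
\end{enumerate}
It is \dfn{locally monotone} if each point of $D$ has a neighborhood in which $Y<Z$ implies $N(Y)\le N(Z)$. In that case we define
\[
N_\pm(X)=\lim_{t\downarrow0}N(X\pm t),\qquad \mu(X)=N_+(X)-N_-(X),
\]
and call $\mu$ the \dfn{jump} of $N$.

A \dfn{monotone pencil} consists of a Hilbert space $\cK$, a self-adjoint operator $A$ on $\cK$, possibly unbounded, and a unital completely positive map $\ph:R\to B(\cK)$. Its value at $X\in M_n(R)$ is the operator
\[
L(X)=I_n\otimes A+\ph(X)\qquad\text{on }\C^n\otimes\cK,
\]
where $\ph$ is applied entrywise. For $R=\R^d$ this is $I\otimes A+\sum X_i\otimes P_i$ with $P_i\ge0$ and $\sum P_i=I$. Note that $L(X+t)=L(X)+t$, and that $L(Z)$ is invertible for $Z\in\Pi(R)$. Here and below, invertible means boundedly invertible, and singular means not invertible.

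We say that $L$ \dfn{realizes} $N$ if, for each $X\in D$, the kernel of $L(X)$ is finite dimensional, and there are $r>0$ and $\nu\in\Z$ such that $\spec L(X)\cap[-r,r]\subseteq\{0\}$ and
\begin{equation}\label{realize}
\nu+\rank 1_{(0,r)}(L(Y))\ \le\ N(Y)\ \le\ \nu+\rank 1_{[0,r)}(L(Y))
\end{equation}
for all $Y$ near $X$. In other words, the change in $N$ is the spectral flow of $L$ through zero. We call $L$ \dfn{reduced} if no nonzero direct summand of $L$ is invertible at every point of $D$.

\begin{theorem}[Noncommutative L\"owner theorem for eigenvalues]\label{main}
Let $R$ be a real operator system and let $D\subseteq\cS(R)$ be a domain. A counting function $N:D\to\Z$ is locally monotone if and only if it is realized by a monotone pencil $L$. In that case
\[
\mu(X)=\dim\ker L(X)\qquad\text{for all }X\in D.
\]
The pencil can be chosen reduced, and it is then unique up to unitary equivalence.
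\end{theorem}

Near $X$, the set where $N$ jumps is therefore the zero set of the determinant of an analytic Hermitian matrix of size $\mu(X)$, namely the Schur complement of $L(Y)$ onto $\ker L(X)$. This set continues into the complex domain as the singular set of $L$, which avoids $\Pi(R)$.

The main step is a statement about sets. A \dfn{wall} in $D$ is a relatively closed, unitarily invariant set $\Sigma\subseteq D$ with the following two properties.
\begin{enumerate}
\item[(W1)] For $X,Y\in D$, we have $X\oplus Y\in\Sigma$ if and only if $X\in\Sigma$ or $Y\in\Sigma$.
\item[(W2)] For each $X\in\Sigma$ there is $r>0$ such that, if $\|H\|<r$ and $a\le H\le b$ with $a,b\in\R$, then $X+H-t\in\Sigma$ for some $t\in[a,b]$.
\end{enumerate}

\begin{theorem}\label{wall}
For every wall $\Sigma$ in $D$ there is a monotone pencil which is invertible at each point of $D\setminus\Sigma$ and singular at each boundary point of $\Sigma$ in $D$.
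\end{theorem}

Theorem \ref{wall} is a separation theorem of the kind proved for matrix convex sets by Effros and Winkler \cite{EW} and Helton and McCullough \cite{HM}, but here there is no convexity. The closest results for nonconvex sets that we know are algebraic. Vol\v{c}i\v{c} \cite{Vo} gave determinantal representations for stable noncommutative polynomials. Klep and Vol\v{c}i\v{c} \cite{KV} and Helton, Klep and Vol\v{c}i\v{c} \cite{HKV} showed how the irreducible blocks of a matrix pencil are determined by its singular set, which is the finite dimensional precedent for our uniqueness statement. Divisors of free analytic functions are studied in \cite{Pas2}. In those works a polynomial or an analytic function is given at the outset, while in Theorem \ref{main} it has to be produced.

We now answer the question in the introduction. By a \dfn{free function} $f:D\to\cS(R')$ we mean a map which preserves size and commutes with direct sums and unitary conjugation.

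\begin{corollary}\label{functions}
Suppose that each $D_n$ is convex, and let $f:D\to\cS(S_k(\C))$ be a free function. The following are equivalent.
\begin{enumerate}
\item If $X<Y$, then $\lambda_j(f(X))\le\lambda_j(f(Y))$ for all $j$.
\item For each $\lambda\in\R$, the number of eigenvalues of $f(X)$ exceeding $\lambda$ is realized by a monotone pencil $L_\lambda$.
\end{enumerate}
If $f$ is continuous and the inequalities in \textup{(1)} are strict, then
\[
\dim\ker(f(X)-\lambda)=\dim\ker L_\lambda(X).
\]
\end{corollary}

No regularity in $\lambda$ can be expected, since (1) survives composition with any increasing function of one variable. When a symmetry relates the levels, one pencil describes all of them. An \dfn{eigenvalue rule} on $D$ assigns to each $X\in D$ a list $\Lambda(X)$ of real numbers $\Lambda_1(X)\le\Lambda_2(X)\le\cdots$, finite or tending to $+\infty$, so that $\Lambda(U^*XU)=\Lambda(X)$ and $\Lambda(X\oplus Y)$ is obtained by merging $\Lambda(X)$ and $\Lambda(Y)$. We put $\Lambda_j=+\infty$ past the end of a finite list. The rule is \dfn{monotone} if $X\le Y$ implies $\Lambda_j(X)\le\Lambda_j(Y)$ for all $j$.

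\begin{corollary}[Converse to Weyl's monotonicity principle]\label{weyl}
Let $\Lambda$ be a monotone eigenvalue rule on $\cS(R)$ such that $\Lambda(X+t)=\Lambda(X)+t$. Then there is a monotone pencil with compact resolvent, unique up to unitary equivalence, such that $\Lambda(X)$ is the list of eigenvalues of $I\otimes A+\ph(X)$ for every $X$. If $\Lambda(0)$ has $k$ terms for $0\in R$, then $\dim\cK=k$.
\end{corollary}

This is a dimension-free form of the Lax conjecture in which no polynomial is given. For scalar variables the analogous statement, that the roots of a hyperbolic polynomial are the eigenvalues of a definite pencil, holds in three variables \cite{HV} and fails in general, even for powers of the polynomial \cite{Br}.

\begin{corollary}\label{means}
Let $\Lambda$ be an eigenvalue rule on $\{X\in\cS(R):X>0\}$. Suppose that $\Lambda(X)$ consists of $kn$ positive numbers when $X$ has size $n$, and that $\Lambda(tX)=t\Lambda(X)$ for $t>0$. Then $\Lambda$ is monotone if and only if there are a unital completely positive map $\ph:R\to B(\cK)$ and a self-adjoint operator $M$ on $\cK$ with $\rank 1_{(0,\infty)}(M)=k$, such that $\Lambda(X)$ is the list of positive eigenvalues $\lambda$ of the problem
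\begin{equation}\label{gep}
\ph(X)v=\lambda\,(I\otimes M)v.
\end{equation}
In that case $\Lambda_1(X)+\dots+\Lambda_j(X)$ is a concave function of $X$ for each $j\le kn$.
\end{corollary}

Let us return to the examples, with $k=1$. If $M$ is a projection of rank one, then \eqref{gep} gives the eigenvalues of a Schur complement of $\ph(X)$. This is the matrix monotone case, which contains the means of Kubo and Ando \cite{KA}. The passage to \eqref{eigmon} allows exactly one new thing: $M$ may have negative spectrum. For instance, take
\[
\ph(X_1,X_2)=\begin{pmatrix}X_1&0\\0&X_2\end{pmatrix},\qquad M=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then \eqref{gep} reduces to $X_2X_1v_1=\lambda^2v_1$, and we obtain the eigenvalues of \eqref{fid}.

The last assertion of Corollary \ref{means} says that, for homogeneous functions, \eqref{eigmon} implies concavity of the trace. For a fixed Hermitian $H$, a fixed invertible $c$, and $0<p,q\le1$, the functions
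\[
\exp(H+\log X),\qquad (c^*X^pc)^{1/p},\qquad \big(X_1^{p/2}X_2^qX_1^{p/2}\big)^{1/(p+q)}
\]
satisfy \eqref{eigmon}, because $\log x$, $x^p$ and $x^q$ are matrix monotone. (For the first two, take $R=S_k(\C)$.) The known concavity of their traces, due to Lieb \cite{Li}, Epstein \cite{Ep} and Hiai \cite{Hi}, is thus an instance of a general law.

\section{The proof of the main result}
We first prove Theorem \ref{wall} and then account for multiplicities. The idea is that a normal vector to a wall is, up to sign, a positive functional which annihilates commutators, and such a functional is a null vector of a pencil. We repeatedly couple the point of the wall, very weakly, to points off the wall. The new components of the null vector then supply the inverse of the pencil off the wall.

Throughout, $\Omega=D\setminus\Sigma$. This set is open and closed under direct sums. In Sections \ref{s:normal} and \ref{s:pencil}, $R$ is finite dimensional and $\Sigma$ is a wall.

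\subsection{Normals to a wall}\label{s:normal}
Fix a Euclidean norm $|\cdot|$ on each $S_n(R)$. A \dfn{normal} at $Z\in\Sigma_n$ is a real linear functional $\rho$ on $S_n(R)$ such that, for some $C>0$,
\begin{equation}\label{normal}
\rho(Z'-Z)\le C|Z'-Z|^2\qquad\text{for all }Z'\in\Sigma_n.
\end{equation}
It is enough to check this for $Z'$ near $Z$. If $Z$ is a point of $\Sigma_n$ nearest to $X$, then $\langle X-Z,\cdot\rangle$ is a normal at $Z$. These are the proximal normals of nonsmooth analysis, and the arguments by nearest points and penalties below are standard tools of that subject \cite{CLSW}. We extend $\rho$ complex linearly to $M_n(R)$.

\begin{lemma}\label{sign}
If $\rho$ is a normal at $Z$, then $\rho$ or $-\rho$ is positive, and $\rho(cZ)=\rho(Zc)$ for all $c\in M_n(\C)$.
\end{lemma}
\begin{proof}
Let $H\ge0$ be small. Suppose $\rho(I)\ge0$. By (W2), $Z-H+t\in\Sigma$ for some $t\in[0,\|H\|]$, so
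\[
-\rho(H)\le\rho(-H+t)\le O(\|H\|^2).
\]
Scaling $H$ gives $\rho(H)\ge0$. If $\rho(I)\le0$, use a point $Z+H-t\in\Sigma$ in the same way to get $\rho(H)\le 0$. For the last claim, apply \eqref{normal} to $Z'=e^{-itc}Ze^{itc}$ with $c$ Hermitian, and let $t\to0$ from both sides.
\end{proof}

\begin{lemma}\label{slide}
Let $Z\in\Sigma_n$, and let $E,H\in S_n(R)$ satisfy $-E\le H\le E$. Suppose that $Z+sH+\theta E\in D$ whenever $0\le s\le1$ and $|\theta|\le1$. Then $Z+H+\theta E\in\Sigma$ for some $\theta\in[-1,1]$.
\end{lemma}
\begin{proof}
Let $T_s=\{Z+sH+\theta E:|\theta|\le s\}$, and let $d(s)$ be the Euclidean distance from $T_s$ to $\Sigma_n$. Choose $d_0>0$ smaller than the distance from $\bigcup_{0\le s\le 1}T_s$ to the complement of $D_n$.

If $d(s)<d_0$, the distance is attained at some $X\in T_s$ and $Z'\in\Sigma_n$. The functional $\rho=\langle X-Z',\cdot\rangle$ is a normal, so $|\rho(H)|\le|\rho(E)|$ by Lemma \ref{sign}. Choose $\theta\in[-1,1]$ with $\rho(H+\theta E)=0$. Since $X+h(H+\theta E)\in T_{s+h}$, we get
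\[
d(s+h)^2\le d(s)^2+h^2(|H|+|E|)^2.
\]
Now $d(0)=0$. For $q$ large, induction gives $d(j/q)^2\le j(|H|+|E|)^2/q^2<d_0^2$ for $j\le q$. Hence $d(1)=0$, and the compact set $T_1\subseteq D$ meets $\Sigma$.
\end{proof}

The next lemma is the coupling step. Its important feature is that the weight of the new normal on the added block has order $\ep^2$, with an explicit constant. The block inequality in the proof is a familiar device in the theory of matrix monotone functions; see \cite{Ha}.

\begin{lemma}\label{couple}
Let $\rho$ be a normal at $Z\in\Sigma_n$ with $|\rho(I)|\le1$. Let $Y\in\Omega_m$ and $\delta>0$ satisfy $Y+[-2\delta,2\delta]\subseteq\Omega$, and let $c$ be a nonzero $m$ by $n$ scalar matrix. For each $\eta>0$ there are $\ep\in(0,\eta)$, $s\in[-\delta,\delta]$, a point $Z'\in\Sigma_{n+m}$ and a normal $\rho'$ at $Z'$ such that the blocks of $Z'$ satisfy
\[
\|Z'_{11}-Z\|<\eta,\qquad\|Z'_{21}-\ep c\|<\ep\eta,\qquad\|Z'_{22}-Y-s\|<\eta,
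\]
and
\[
\|\rho'(\,\cdot\oplus0)-\rho\|<\eta,\qquad|\rho'(0\oplus I)|\le16\,\ep^2\|c\|^2/\delta^2.
\]
\end{lemma}
\begin{proof}
Let $C$ be as in \eqref{normal}, and let $B\subseteq D_n$ be a closed ball centered at $Z$. For small $\ep>0$ put $\tau=2\ep^2\|c\|^2/\delta$ and
\[
H=\begin{pmatrix}0&\ep c^*\\ \ep c&0\end{pmatrix},\quad
E=\begin{pmatrix}\tau&0\\0&\delta/2\end{pmatrix},\quad
W(X,s)=\begin{pmatrix}X&\ep c^*\\ \ep c&Y+s\end{pmatrix}.
\]
Then $-E\le H\le E$. All points of size $n+m$ used below lie within $O(\ep)$ of the compact set $B\oplus(Y+[-2\delta,2\delta])$, so they belong to $D$.

Consider the problem of maximizing
\[
F(X,s)=\rho(X-Z)-3C|X-Z|^2-4\tau s^2/\delta^2
\]
over the compact set of $(X,s)\in B\times[-\delta,\delta]$ with $W(X,s)\in\Sigma$. Lemma \ref{slide}, applied at $Z\oplus Y$, shows that $(Z+\theta\tau,\theta\delta/2)$ is feasible for some $|\theta|\le1$. So the maximum is at least $-2\tau-O(\tau^2)$.

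Conversely, let $(X,s)$ be feasible. Lemma \ref{slide}, applied at $W(X,s)$ with $-H$, gives $|\theta|\le 1$ such that
\[
(X+\theta\tau)\oplus(Y+s+\theta\delta/2)\in\Sigma.
\]
The second summand is in $\Omega$, so $X+\theta\tau\in\Sigma$. By \eqref{normal},
\[
\rho(X-Z)\le\tau+2C|X-Z|^2+O(\tau^2).
\]
Comparing the two estimates, we see that for small $\ep$ every maximizer satisfies
\begin{equation}\label{interior}
C|X-Z|^2+4\tau s^2/\delta^2\le3\tau+O(\tau^2)<4\tau.
\end{equation}
In particular $|s|<\delta$, $|X-Z|=O(\ep)$, and $X$ is interior to $B$.

Fix such an $\ep$. For $\gamma>0$, maximize
\[
F_\gamma(Z',s)=F(Z'_{11},s)-\gamma\,|Z'-W(Z'_{11},s)|^2
\]
over the compact set of $(Z',s)$ with $Z'\in\Sigma$, $Z'_{11}\in B$, $|s|\le\delta$ and $|Z'-W(Z'_{11},s)|\le\ep$. As $\gamma\to\infty$, the maximizers satisfy $Z'-W(Z'_{11},s)\to0$, and every cluster point of $(Z'_{11},s)$ is a maximizer of the first problem. So for large $\gamma$, the left side of \eqref{interior} at $(Z'_{11},s)$ is less than $4\tau$, and the only active constraint is $Z'\in\Sigma$.

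It follows that the differential $\rho'$ of the quadratic function $F_\gamma(\cdot,s)$ at $Z'$ is a normal, and that $\partial_sF_\gamma=0$. The term containing $\gamma$ does not depend on the block $Z'_{11}$. It is also unchanged when the same scalar is added to $Z'_{22}$ and to $s$. Therefore
\[
\rho'(\,\cdot\oplus0)=\rho-6C\langle Z'_{11}-Z,\cdot\rangle,\qquad \rho'(0\oplus I)=-8\tau s/\delta^2.
\]
Since $8\tau/\delta=16\ep^2\|c\|^2/\delta^2$, the lemma follows by taking first $\ep$ small and then $\gamma$ large.
\end{proof}

\subsection{The construction of a pencil}\label{s:pencil}

\begin{proposition}\label{one}
Suppose that $\Sigma$ has a nonzero normal at $Z$, and let $0<\eta<1/4$. There is a monotone pencil $L$, invertible on $\Omega$, such that $\spec L(Z)$ meets $[-2\eta,2\eta]$.
\end{proposition}
\begin{proof}
\emph{Step 1: iteration.}
The set $\Omega$ is nonempty, since $Z$ is not interior to $\Sigma$. Consider all triples $(Y,\delta,c)$ in which $Y\in\Omega_m$, $\delta>0$, $Y+[-2\delta,2\delta]\subseteq\Omega$, and $c$ is a nonzero $m$ by $p$ scalar matrix. For each $m$ and $p$ take a countable dense set of triples. Arrange these in a sequence $(Y_k,\delta_k,c_k)_{k\ge1}$ in which each occurs infinitely often and $c_k$ has at most $k$ columns. We pad matrices with zeros as needed.

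Put $Z^0=Z$ and $\ep_0=1$, and let $\rho_0$ be a normal at $Z$ with $|\rho_0(I)|=1/2$. Suppose that we have a normal $\rho_{k-1}$ at a point $Z^{k-1}$ of size $n_{k-1}\ge k$, with $|\rho_{k-1}(I)|\le1$. Set $\beta_k=2^{-k}\eta\,\ep_{k-1}^2$. Apply Lemma \ref{couple} to $(Y_k,\delta_k,c_k)$ with a small enough tolerance. We obtain $\ep_k\le\beta_k$, $|s_k|\le\delta_k$, and a normal $\rho_k$ at a point $Z^k$ of size $n_k$, such that
\begin{enumerate}
\item[(a)] the first $n_{k-1}$ rows of $Z^k$ differ from $(Z^{k-1}\ \ 0)$ by at most $\beta_k$ in norm,
\item[(b)] $\|\rho_k(\,\cdot\oplus0)-\rho_{k-1}\|\le\beta_k$ and $|\rho_k(I)-\rho_{k-1}(I)|\le\beta_k$,
\item[(c)] $\|Z^k_{21}-\ep_kc_k\|\le\ep_k\beta_k$ and $\|Z^k_{22}-Y_k-s_k\|\le\beta_k$,
\item[(d)] $|\rho_k(0\oplus I)|\le16\ep_k^2\|c_k\|^2/\delta_k^2$.
\end{enumerate}
The errors satisfy
\begin{equation}\label{tail}
\sum_{l>k}\beta_l\le2^{-k}\eta\,\ep_k^2\qquad(k\ge0).
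\end{equation}
In particular $|\rho_k(I)-\rho_0(I)|<1/4$, so the induction continues. By Lemma \ref{sign} there is a single sign $\sigma$ for which all the $\sigma\rho_k$ are positive.

\emph{Step 2: a symmetric pencil.}
By (b), $\sigma\rho_k$ converges pointwise to a positive functional $\omega$ on the finitely supported matrices over $R$. Let $e_{ij}$ be the matrix units. Let $\cK$ be the Hilbert space generated by vectors $w_1,w_2,\dots$ with $\langle w_j,w_i\rangle=\omega(e_{ij})$, and let $\cD$ be their linear span. Write $w$ for the column $(w_j)$, so that $\|w\|\le1$. Define
\[
\langle\ph(x)w_j,w_i\rangle=\omega(e_{ij}\otimes x),\qquad x\in R.
\]
Every vector of $\cD^m$ has the form $cw$ with $c$ a finitely supported scalar matrix, and $\langle\ph(X)cw,cw\rangle=\omega(c^*Xc)$ for $X\in S_m(R)$. Since $\omega$ is positive, these forms are bounded and define a unital completely positive map $\ph:R\to B(\cK)$.

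Such a map is completely contractive. So by (a) the limits
\[
y_j=\lim_{k\to\infty}\sum_l\ph(Z^k_{jl})w_l
\]
exist. The matrices $e_{ij}Z^k$ are bounded in $k$, and the norm of $\omega-\sigma\rho_k$ on $M_{n_k}(R)$ tends to zero. Hence, by Lemma \ref{sign},
\[
\langle y_j,w_i\rangle=\lim_k\sigma\rho_k(e_{ij}Z^k)=\lim_k\sigma\rho_k(Z^ke_{ij})=\langle w_j,y_i\rangle.
\]
As $\cD$ is dense, $A_0w_j=-y_j$ gives a well defined symmetric operator on $\cD$. For $X\in S_m(R)$, put $L_0(X)=I\otimes A_0+\ph(X)$ on $\cD^m$.

Let $v=(w_j)_{j\le n_0}$. By (a), (b) and \eqref{tail},
\begin{equation}\label{almost}
\|v\|\ge1/2,\qquad\|L_0(Z)v\|\le\eta.
\end{equation}
For $k\ge 1$ let $u^k=\ep_k^{-1}(w_j)_{n_{k-1}<j\le n_k}$. By (b), (d) and \eqref{tail},
\[
\|u^k\|^2\le16\|c_k\|^2/\delta_k^2+1.
\]
Divide the equations $A_0w_j+y_j=0$, for $n_{k-1}<j\le n_k$, by $\ep_k$. By (a), (c) and \eqref{tail},
\[
\|c_kw+L_0(Y_k+s_k)u^k\|\le2^{-k}(2+\|u^k\|).
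\]
Every triple is the limit of a subsequence of our sequence. So for every triple $(Y,\delta,c)$ and every $\eta'>0$, there are $s\in[-\delta,\delta]$ and $u\in\cD^m$ with
\begin{equation}\label{solve}
\|u\|^2\le16\|c\|^2/\delta^2+2,\qquad\|cw+L_0(Y+s)u\|\le\eta'.
\end{equation}

\emph{Step 3: self-adjointness and invertibility.}
We have no control over the shift $s$ in \eqref{solve}, so we apply \eqref{solve} to many translates at once. Fix $Y\in\Omega_m$ and $\delta>0$ with $Y+[-4\delta,4\delta]\subseteq\Omega$. Fix a nonzero $\xi=cw\in\cD^m$. For an integer $q\ge1$, use the triple consisting of
\[
\bigoplus_{j=-q}^q(Y+2j\delta/q),
\]
the number $\delta$, and the column of $2q+1$ copies of $c$. This column has squared norm $(2q+1)\|c\|^2$. Putting $t_j=-s-2j\delta/q$, we obtain vectors $u_j\in\cD^m$ and errors $g_j$ with
\[
\xi=g_j-(L_0(Y)-t_j)u_j,\qquad\sum_j\|u_j\|^2=O(q),\qquad\sum_j\|g_j\|^2\le1/q.
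\]
Partition $[-\delta,\delta]$ into intervals $J_j$, some of them empty, so that $|t-t_j|\le\delta/q$ on $J_j$.

The symmetric operator $L_0(Y)$ has a self-adjoint extension $T$ in a larger Hilbert space, because $L_0(Y)\oplus(-L_0(Y))$ has equal deficiency indices. We have
\[
\|1_{[-\delta,\delta]}(T)\xi\|^2=\sum_j\|1_{J_j}(T)\xi\|^2\le\sum_j\Big(\|g_j\|+\frac\delta q\|u_j\|\Big)^2=O(1/q).
\]
The left side is therefore zero, and $\|L_0(Y)\xi\|\ge\delta\|\xi\|$. Moreover, choosing $j$ with $0\in J_j$ gives $\|\xi+L_0(Y)u_j\|=O(q^{-1/2})$. Thus $L_0(Y)$ also has dense range, so its closure is self-adjoint and invertible.

Since $\ph(Y)$ is bounded, the closure $A$ of $A_0$ is self-adjoint. The pencil given by $A$ and $\ph$ is invertible at every $Y\in\Omega$, and \eqref{almost} gives the assertion about $Z$.
\end{proof}

\subsection{The proof of Theorem \ref{wall}}
First let $R$ be finite dimensional, and let $X$ be a boundary point of $\Sigma$ in $D$. Take points of $\Omega$ tending to $X$. Their nearest points in $\Sigma$ tend to $X$ and carry nonzero normals. The direct sum $L$ of the pencils from Proposition \ref{one}, over all $Z$ and $\eta$, is thus singular at $X$. If $Y+[-\delta,\delta]\subseteq\Omega$, then no summand has spectrum in $[-\delta,\delta]$ at $Y$, so $L(Y)$ is invertible.

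Now let $R$ be arbitrary. For each finite dimensional subspace $R'\subseteq R$ containing $1$, the set $\Sigma\cap\cS(R')$ is a wall in $D\cap\cS(R')$. Let $L_{R'}$ be the resulting pencil, with data $\cK_{R'},A_{R'},\ph_{R'}$.

If $Y\in\Omega$, then for all large $R'$ the spectrum of $L_{R'}(Y)$ avoids a fixed interval about $0$. If $X$ is a boundary point of $\Sigma$, join it to a nearby point of $\Omega$ by a segment. For all large $R'$ this segment contains a boundary point of $\Sigma\cap\cS(R')$. So the distance from $0$ to $\spec L_{R'}(X)$ tends to zero as $R'$ increases.

Take the ultraproduct of the spaces $\cK_{R'}$ along an ultrafilter containing all tails of the directed set of subspaces. The map $g\mapsto(g(A_{R'}))_{R'}$ is a representation of $C_0(\R)$. On its essential subspace $\cK$, it is the functional calculus of a self-adjoint operator $A$. Let $\ph$ be the compression of $(\ph_{R'})_{R'}$ to $\cK$. These data define a monotone pencil $L$, and
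\[
(g(L_{R'}(X)))_{R'}=g(L(X))\oplus0\qquad(g\in C_0(\R),\ X\in\cS(R)).
\]
Indeed, for $g(t)=(t-z)^{-1}$ with $|\im z|>\|X\|$ this follows from the uniformly convergent Neumann series in $\ph_{R'}(X)$, and such functions generate $C_0(\R)$. Hence $\|g(L(X))\|=\lim\|g(L_{R'}(X))\|$. Taking $g$ supported near $0$ shows that $L$ is invertible on $\Omega$ and singular on the boundary of $\Sigma$. \qed

\subsection{Multiplicities}
From now on $R$ is arbitrary, $N$ is a locally monotone counting function with jump $\mu$, and $\Sigma=\{\mu>0\}$. The function $\mu$ is nonnegative, unitarily invariant and additive on direct sums.

\begin{lemma}\label{local}
Let $X\in D$. If $r>0$ is small and $\|Y-X\|<r$, then
\begin{equation}\label{count}
\sum_{|t|\le r}\mu(Y-t)=\mu(X),\qquad N_-(Y)=N_-(X)+\sum_{0<t\le r}\mu(Y-t).
\end{equation}
The function $\mu$ is upper semicontinuous, and $\Sigma$ is a wall with empty interior.
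\end{lemma}
\begin{proof}
Choose $r$ so that the closed ball of radius $4r$ about $X$ lies in a neighborhood where $N$ is monotone, and so that $N(X\pm t)=N_\pm(X)$ for $0<t\le4r$. On $[-2r,2r]$ the function $t\mapsto N(Y-t)$ is nonincreasing, and it drops by $\mu(Y-t)$ at $t$.

Suppose that $a\le Y-X\le b$. If $-2r\le t<a$, then $X+s<Y-t<X+4r$ for small $s>0$, so $N(Y-t)=N_+(X)$. Similarly $N(Y-t)=N_-(X)$ if $b<t\le 2r$. This proves \eqref{count}, and shows that only $t\in[a,b]$ contribute to the sums, which gives (W2). It also gives $\mu(Y)\le\mu(X)$, and $\mu(X-t)=0$ for $0<|t|\le r$. Property (W1) follows from additivity.
\end{proof}

By Theorem \ref{wall}, there is a monotone pencil $L$ whose singular set in $D$ is exactly $\Sigma$. Fix any such $L$. For $X\in D$, Lemma \ref{local} shows that $L(X)$ has no nonzero spectrum near $0$. Let $P_X$ be the projection onto $\ker L(X)$, which may have infinite rank.

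We need the usual formula of second order perturbation theory \cite{Ka}. Given $X\in D_n$, $Y\in\Omega_m$, $H\in S_n(R)$ and an $m$ by $n$ scalar matrix $c$, put
\begin{equation}\label{W}
W_\ep=\begin{pmatrix}X+\ep^2H&\ep c^*\\ \ep c&Y\end{pmatrix},\qquad
T=P_X\big(\ph(H)-c^*L(Y)^{-1}c\big)P_X,
\end{equation}
where $T$ is regarded as an operator on $\ran P_X$.

\begin{lemma}\label{perturb}
Fix a small $r>0$. As $\ep\to0$, the restriction of $L(W_\ep)$ to its spectral subspace for $[-r,r]$ is unitarily equivalent to $\ep^2T+O(\ep^4)$, uniformly for bounded $H$ and $c$. The same holds for each direct summand of $L$.
\end{lemma}
\begin{proof}
Choose $r$ with $\spec L(X\oplus Y)\cap[-2r,2r]\subseteq\{0\}$. The spectral projection $P_\ep$ in question tends to $P_X\oplus0$ in norm. For $v\in\ran P_X$ put $Vv=(v,-\ep L(Y)^{-1}cv)$. Then
\[
L(W_\ep)Vv=\ep^2\big((\ph(H)-c^*L(Y)^{-1}c)v,\ 0\big).
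\]
Hence $\|(I-P_\ep)V\|=O(\ep^2)$. The operator $U=P_\ep V$ satisfies
\[
U^*U=I+O(\ep^2),\qquad U^*L(W_\ep)U=\ep^2T+O(\ep^4).
\]
It maps onto $\ran P_\ep$, since $\|UU^*-P_\ep\|\to0$. The required unitary is $U(U^*U)^{-1/2}$.
\end{proof}

Let $\cC_X$ be the set of operators $T$ in \eqref{W} with $H=0$, as $Y$ and $c$ vary. It is a convex cone, because we may take direct sums of the points $Y$ and stack the matrices $c$.

\begin{lemma}\label{decomp}
The pencil $L$ is the direct sum of a pencil which is invertible on $D$ and of multiples of pairwise inequivalent irreducible pencils $L_\alpha$, each singular somewhere in $D$. For each $X\in D$, the numbers $\mu_\alpha(X)=\dim\ker L_\alpha(X)$ have a finite sum. The real span of $\cC_X$ is the self-adjoint part of $\bigoplus_\alpha B(\ker L_\alpha(X))$, where each summand acts identically on all copies of $L_\alpha$.
\end{lemma}
\begin{proof}
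Let $\fJ\subseteq B(\cK)$ be the norm closed span of the matrix entries of the operators $L(Y)^{-1}$, $Y\in\Omega$. It is closed under adjoints. For $Y_1,Y_2\in\Omega$, differentiate $L^{-1}$ at $Y_1\oplus Y_2$ in the self-adjoint off-diagonal direction with corner $e_{ij}\otimes x$, where $x\in R$. The corner of the derivative is
\[
-L(Y_1)^{-1}(e_{ij}\otimes\ph(x))L(Y_2)^{-1}.
\]
Thus $\fJ\ph(x)\fJ\subseteq\fJ$. Taking $x=1$ shows that $\fJ$ is a $C^*$-algebra. It acts nondegenerately, since $L(Y)^{-1}$ is injective. So its weak closure $\fM$ contains $I$ and $\ph(R)$. It follows that $\fM$ is the von Neumann algebra generated by $\ph(R)$ and the spectral projections of $A$.

Let $X\in\Sigma_n$. For small $t\ne0$, $P_X$ is the spectral projection of $L(X+t)^{-1}$ at the isolated point $1/t$, so $P_X\in M_n(\fJ)$. By polarization in $c$, the real span of $\cC_X$ is dense in the self-adjoint part of $P_XM_n(\fJ)P_X$.

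By \eqref{count} at $X\oplus Y$, the operator $L(W_\ep)$ has at most $\mu(X)$ spectral points in $[-r,r]$. By Lemma \ref{perturb}, each $T\in\cC_X$ has at most $\mu(X)$ spectral points. Equivalently, $I,T,\dots,T^{\mu(X)}$ are linearly dependent. For $T=\sum a_iT_i$, with finitely many fixed $T_i\in\cC_X$, this is an algebraic condition on the $a_i$. It holds for positive $a_i$, and hence for all real $a_i$. Passing to norm limits, every self-adjoint element of $P_XM_n(\fJ)P_X$ has at most $\mu(X)$ spectral points.

The unit of this $C^*$-algebra is therefore a finite sum of projections with one dimensional corners. So the algebra is finite dimensional, and it equals $P_XM_n(\fM)P_X$. In particular $P_X$ is a finite sum of minimal projections of $M_n(\fM)$. Each of these lies under $I\otimes z$ for a central projection $z\in\fM$ such that $z\fM$ is a factor of type I.

Let $z_\alpha$ be all the central projections which arise in this way as $X$ varies, and write $z_\alpha\fM=B(\cK_\alpha)\otimes I$. On the range of $z_\alpha$, the pencil $L$ is a multiple of an irreducible pencil $L_\alpha$ on $\cK_\alpha$, and these pencils are inequivalent. On the range of $I-\sum z_\alpha$, the pencil has no kernel at any point of $D$. It has no nonzero spectrum near $0$ either, so it is invertible. Finally, $P_XM_n(\fM)P_X=\bigoplus_\alpha B(\ker L_\alpha(X))\otimes I$.
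\end{proof}

Put $L^\circ=\bigoplus_\alpha L_\alpha$. Its singular set in $D$ is again $\Sigma$, and its kernels are finite dimensional. Call $X\in D$ \dfn{simple of type $\alpha$} if $\dim\ker L^\circ(X)=1$ and $\mu_\alpha(X)=1$.

\begin{lemma}\label{weights}
There are simple points of every type. The jump $\mu$ takes a constant value $k_\alpha\ge1$ on the simple points of type $\alpha$, and $\mu=\sum_\alpha k_\alpha\mu_\alpha$ on $D$.
\end{lemma}
\begin{proof}
We work with $L^\circ$. Let $X,X'$ be simple of the same type. The kernel at $X\oplus X'$ has an orthonormal basis consisting of one vector from each summand. By Lemma \ref{decomp}, some $T\in\cC_{X\oplus X'}$ is not diagonal in this basis. Let $Y$ and $c$ be the data giving $T$.

For $0\le\theta\le\pi$, form the point $W(\theta)$ in \eqref{W} from $X\oplus X'$ and $Y$, using $H=\cos\theta\,(I\oplus-I)$ and the coupling $(\sin\theta)c$. The corresponding operator is
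\[
\cos\theta\begin{pmatrix}1&0\\0&-1\end{pmatrix}+(\sin^2\theta)\,T,
\]
which has distinct eigenvalues for every $\theta$. By Lemma \ref{perturb}, for a fixed small $\ep$, the spectrum of $L^\circ(W(\theta))$ in $[-r,r]$ consists of two continuous functions $t_1(\theta)<t_2(\theta)$.

The functions $\mu(W(\theta)-t_i(\theta))$ are upper semicontinuous, and their sum is constant by \eqref{count}. They are therefore continuous, and hence constant. Now $t_2(0)=t_2(\pi)=\ep^2$, and
\begin{align*}
W(0)-\ep^2&=X\oplus(X'-2\ep^2)\oplus(Y-\ep^2),\\
W(\pi)-\ep^2&=(X-2\ep^2)\oplus X'\oplus(Y-\ep^2).
\end{align*}
Thus $\mu(X)=\mu(X')$.

Next let $X\in\Sigma$ be arbitrary. The cone $\cC_X$ has nonempty interior in its span, so by Lemma \ref{decomp} it contains an operator with simple spectrum. For the corresponding $W_\ep$, with $\ep$ small, all eigenvalues $t$ of $L^\circ(W_\ep)$ in $[-r,r]$ are simple, and exactly $\mu_\alpha(X)$ of them belong to $L_\alpha$. The points $W_\ep-t$ are simple, so every type occurs. By \eqref{count},
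\[
\mu(X)=\mu(X\oplus Y)=\sum_t\mu(W_\ep-t)=\sum_\alpha k_\alpha\mu_\alpha(X).\qedhere
\]
\end{proof}

\subsection{The proof of Theorem \ref{main}}
$(\Rightarrow)$ Let $\widehat L$ be the direct sum of $k_\alpha$ copies of each $L_\alpha$. Each nonzero summand of $\widehat L$ contains a copy of some $L_\alpha$, so $\widehat L$ is reduced. Its singular set in $D$ is $\Sigma$, and $\dim\ker\widehat L(X)=\mu(X)$ by Lemma \ref{weights}. So for $Y$ near $X$ and $|t|\le r$, the multiplicity of $t$ in the spectrum of $\widehat L(Y)$ is $\mu(Y-t)$. Since
\[
N_-(Y)\le N(Y)\le N_-(Y)+\mu(Y),
\]
the second formula in \eqref{count} gives \eqref{realize} with $\nu=N_-(X)$.

For uniqueness, let $L_1,L_2$ be reduced pencils realizing $N$. Taking $Y=X\pm t$ in \eqref{realize} shows that $\dim\ker L_i(X)=\mu(X)$. Apply Lemmas \ref{decomp} and \ref{weights} to $L=L_1\oplus L_2$. The projections onto the two summands commute with $\fM$. Since $L_i$ is reduced, it is therefore a direct sum of copies of the $L_\alpha$. Evaluating at a simple point of type $\alpha$ shows that it contains exactly $k_\alpha$ copies of $L_\alpha$. Hence $L_1$ and $L_2$ are unitarily equivalent.

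$(\Leftarrow)$ Let $L$ realize $N$, and fix $X$ and $r$ as in \eqref{realize}. On a small ball about $X$, the function $G(Y)=(r-L(Y))^{-1}$ is defined. It preserves order there, since its derivative in the direction $H$ is $G\ph(H)G$. By the min-max principle,
\[
\rank1_{(0,r)}(L(Y))=\rank1_{(1/r,\infty)}(G(Y))
\]
is monotone on this ball. If $Y<Z$ are in the ball, then $Y+t\le Z$ for small $t>0$, and
\[
\rank1_{[0,r)}(L(Y))\le\rank1_{(0,r)}(L(Y+t))\le\rank1_{(0,r)}(L(Z)).
\]
By \eqref{realize}, $N(Y)\le N(Z)$. \qed

\section{The proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{functions}]
The number $N_\lambda(X)$ of eigenvalues of $f(X)$ exceeding $\lambda$ is a counting function. Condition (1) says that $X<Y$ implies $N_\lambda(X)\le N_\lambda(Y)$ for every $\lambda$. By subdividing the segment from $X$ to $Y$, we see that this is equivalent to local monotonicity. Now apply Theorem \ref{main}. Under the additional hypotheses, the jump of $N_\lambda$ at $X$ is $\dim\ker(f(X)-\lambda)$.
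\end{proof}

\begin{proof}[Proof of Corollary \ref{weyl}]
The counting function $N(X)=-\#\{j:\Lambda_j(X)\le0\}$ is monotone, and its jump at $X-t$ is the multiplicity of $t$ in $\Lambda(X)$. Let $L$ realize it. Then $L(X)$ has no essential spectrum, and its eigenvalues are listed by $\Lambda(X)$. In particular $A=L(0)$ has compact resolvent, and $\dim\cK$ is the length of $\Lambda(0)$. Any pencil as in the statement realizes $N$. It is also reduced, because a self-adjoint operator on a nonzero space has nonempty spectrum. This gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{means}]
Suppose that $\Lambda$ is monotone, and put $N(X)=-\#\{j:\Lambda_j(X)\le1\}$. The point $X+t$ lies between $(1+t/\|X\|)X$ and $(1+t\|X^{-1}\|)X$. So by homogeneity the jump of $N$ at $X$ is the multiplicity of $1$ in $\Lambda(X)$.

Let $L$ realize $N$, and put $M=-A$. For $\lambda>0$, the operator
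\[
\ph(X)-\lambda(I\otimes M)=\lambda L(X/\lambda)
\]
is Fredholm, and the dimension of its kernel is the multiplicity of $\lambda$ in $\Lambda(X)$. Taking $X=1\in R$ shows that the positive spectrum of $M$ consists of $k$ eigenvalues, counted with multiplicity.

Conversely, suppose that $\Lambda$ is given by \eqref{gep}. The $\Lambda_i(X)$ are the reciprocals of the positive eigenvalues of $\ph(X)^{-1/2}(I\otimes M)\ph(X)^{-1/2}$, whose positive spectral subspace has dimension $kn$. Hence $\#\{i:\Lambda_i(X)<\lambda\}$ is the largest dimension of a subspace of the domain of $I\otimes M$ on which $\ph(X)-\lambda(I\otimes M)$ is negative definite. This dimension cannot increase with $X$, so $\Lambda$ is monotone.

Concavity follows from the trace minimization principle (see \cite{KSV} for matrices):
\[
\sum_{i\le j}\Lambda_i(X)=\min\Big\{\sum_{i\le j}\langle\ph(X)v_i,v_i\rangle:\ \langle(I\otimes M)v_i,v_l\rangle=\delta_{il}\Big\}.
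\]
To verify it, take admissible $v_1,\dots,v_j$. By the preceding paragraph, the $i$-th smallest eigenvalue of the matrix of the form $\ph(X)$ on these vectors is at least $\Lambda_i(X)$. Equality is attained by suitably normalized eigenvectors of \eqref{gep}. The right side is a minimum of linear functions of $X$, so it is concave.
\end{proof}

We end by deducing L\"owner's theorem, in the form proved by Pascoe \cite{Pas} for scalar valued functions: \emph{an order preserving free function $f:D\to\cS(\R)$ extends to a continuous free function on $D\cup\Pi(R)$ which is analytic on $\Pi(R)$ and has nonnegative imaginary part.}

Over $R\oplus\R$, let $N(X,Y)$ be the number of positive eigenvalues of $f(X)+Y$, where $X\in D$ and $Y$ is any Hermitian matrix of the same size. Let $L$ realize $N$, and put $Q=\ph(0,1)$ and $f_\pm(X)=\lim_{t\downarrow0}f(X\pm t)$. Then
\[
\mu(X,Y)=\rank1_{[0,\infty)}(f_+(X)+Y)-\rank1_{(0,\infty)}(f_-(X)+Y).
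\]
Fix $X\in D_n$ and take $Y=I-f_-(X)$, so that $\mu(X,Y)=0$. Put
\[
G=(I\otimes Q^{1/2})L(X,Y)^{-1}(I\otimes Q^{1/2}).
\]
For Hermitian $H$, the operator $I+(H\otimes I)G$ is Fredholm and has the same kernel dimension as $L(X,Y+H)$. Taking $H$ scalar shows that $G$ is compact. So $\mu(X,Y+t)=0$ for all but countably many $t$, which forces $f_+(X)=f_-(X)=f(X)$. Consequently
\[
\dim\ker\big(I+(H\otimes I)G\big)=\dim\ker(I+H).
\]
Scalar $H$ now shows that $G$ is a projection of rank $n$. Applied to multiples of a projection $H$, the same identity shows that $G(H\otimes I)G$ is a projection, so $H\otimes I$ commutes with $G$. Thus $G=I\otimes qq^*$ for a unit vector $q$. By direct sums, $qq^*$ does not depend on $X$.

Put $b=I\otimes Q^{1/2}q$ and $S(Z)=b^*L(Z,iI)^{-1}b$. By the resolvent identity, $L(X,iI)$ is invertible and $S(X)=(f(X)+i)^{-1}$ for $X\in D$. For $Z\in\Pi(R)$, the operator $\im L(Z,iI)$ is strictly positive and dominates $I\otimes Q\ge bb^*$. Hence $-\im S(Z)$ is positive definite and dominates $S(Z)^*S(Z)$. It follows that $\im S(Z)^{-1}\ge I$, and $S(Z)^{-1}-i$ is the required extension.

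\begin{thebibliography}{99}
\bibitem{AMY} J. Agler, J. E. McCarthy and N. J. Young, Operator monotone functions and L\"owner functions of several variables, \emph{Ann. of Math.} 176 (2012), 1783--1826.
\bibitem{Br} P. Br\"and\'en, Obstructions to determinantal representability, \emph{Adv. Math.} 226 (2011), 1202--1212.
\bibitem{CLSW} F. H. Clarke, Yu. S. Ledyaev, R. J. Stern and P. R. Wolenski, \emph{Nonsmooth Analysis and Control Theory}, Springer, 1998.
\bibitem{EW} E. G. Effros and S. Winkler, Matrix convexity: operator analogues of the bipolar and Hahn--Banach theorems, \emph{J. Funct. Anal.} 144 (1997), 117--152.
\bibitem{Ep} H. Epstein, Remarks on two theorems of E. Lieb, \emph{Comm. Math. Phys.} 31 (1973), 317--325.
\bibitem{FP} M. Fiedler and V. Pt\'ak, A new positive definite geometric mean of two positive definite matrices, \emph{Linear Algebra Appl.} 251 (1997), 1--20.
\bibitem{Ha} F. Hansen, An operator inequality, \emph{Math. Ann.} 246 (1980), 249--250.
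\bibitem{HKV} J. W. Helton, I. Klep and J. Vol\v{c}i\v{c}, Geometry of free loci and factorization of noncommutative polynomials, \emph{Adv. Math.} 331 (2018), 589--626.
\bibitem{HM} J. W. Helton and S. McCullough, Every convex free basic semi-algebraic set has an LMI representation, \emph{Ann. of Math.} 176 (2012), 979--1013.
\bibitem{HV} J. W. Helton and V. Vinnikov, Linear matrix inequality representation of sets, \emph{Comm. Pure Appl. Math.} 60 (2007), 654--674.
\bibitem{Hi} F. Hiai, Concavity of certain matrix trace and norm functions, \emph{Linear Algebra Appl.} 439 (2013), 1568--1589.
\bibitem{Ka} T. Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, 1976.
\bibitem{KV} I. Klep and J. Vol\v{c}i\v{c}, Free loci of matrix pencils and domains of noncommutative rational functions, \emph{Comment. Math. Helv.} 92 (2017), 105--130.
\bibitem{KSV} J. Kova\v{c}-Striko and K. Veseli\'c, Trace minimization and definiteness of symmetric pencils, \emph{Linear Algebra Appl.} 216 (1995), 139--158.
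\bibitem{KA} F. Kubo and T. Ando, Means of positive linear operators, \emph{Math. Ann.} 246 (1980), 205--224.
\bibitem{Li} E. H. Lieb, Convex trace functions and the Wigner--Yanase--Dyson conjecture, \emph{Adv. Math.} 11 (1973), 267--288.
\bibitem{Lo} K. L\"owner, \"Uber monotone Matrixfunktionen, \emph{Math. Z.} 38 (1934), 177--216.
\bibitem{Pal} M. P\'alfia, Loewner's theorem in several variables, \emph{J. Math. Anal. Appl.} 490 (2020).
\bibitem{Pas} J. E. Pascoe, The noncommutative L\"owner theorem for matrix monotone functions over operator systems, \emph{Linear Algebra Appl.} 541 (2018), 54--59.
\bibitem{Pas2} J. E. Pascoe, Free noncommutative principal divisors and commutativity of the tracial fundamental group, arXiv:2010.14483.
\bibitem{PTD1} J. E. Pascoe and R. Tully-Doyle, Free Pick functions: representations, asymptotic behavior and matrix monotonicity in several noncommuting variables, \emph{J. Funct. Anal.} 273 (2017), 283--328.
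\bibitem{PTD2} J. E. Pascoe and R. Tully-Doyle, The royal road to automatic noncommutative real analyticity, monotonicity, and convexity, arXiv:1907.05875.
\bibitem{Vo} J. Vol\v{c}i\v{c}, Stable noncommutative polynomials and their determinantal representations, arXiv:1807.05645.
\end{thebibliography}

\end{document}
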